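\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theoremLetter}{Theorem}
\renewcommand{\thetheoremLetter}{\Alph{theoremLetter}}
\newtheorem{corollaryLetter}[theoremLetter]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{recall}[theorem]{Recollection}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathrm{K}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
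\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\TAQ}{TAQ}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\colim}{colim}

\title{The periodic homotopy of acyclic complexes and undecidability in unstable chromatic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fix a prime $p$ and a height $n\geq 1$.
We show that no algorithm can decide whether the Goodwillie tower of the Bousfield--Kuhn functor converges at a given simply connected finite complex, whether the Behrens--Rezk comparison map of the complex is an equivalence, or whether its $v_n$-periodic homotopy groups vanish.
This remains true for $\K(n)$-acyclic complexes of one fixed dimension; at height~$1$ and $p\geq5$, dimension $4p-2$ suffices.
The proof turns certain balanced presentations of Lie algebras over $\F_p$ into finite complexes with trivial $\K(n)$-local cochains, whose $v_n$-periodic homotopy vanishes exactly when the Lie algebra does.
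To apply this, we prove that the triviality problem for these presentations is unsolvable.
We also construct a single finite complex in whose homotopy groups the order of the $v_n$-torsion is not bounded by any computable function.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

If $X$ is a simply connected finite complex, then its rational homotopy groups can be read off from its rational cochains.
At a height $n\geq1$, the role of the rational homotopy groups is taken by the $v_n$-periodic homotopy groups, which are encoded by the Bousfield--Kuhn functor $\Phi_n$.
Behrens and Rezk \cite{BR} relate these to cochains through a comparison map
\[
 c_X\colon L_{\K(n)}\Phi_nX\longrightarrow \TAQ_{\Sph_{\K(n)}}\bigl(\Sph_{\K(n)}^{X_+}\bigr)^\vee .
\]
For finite $X$, this map is an equivalence precisely when the Goodwillie tower of $L_{\K(n)}\Phi_n$ converges at $X$.
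A space at which the tower of $\Phi_n$ converges is called \emph{$\Phi_n$-good}.

It is a basic problem in the subject to determine which spaces are good; see \cite[\S8]{BRsurvey} and \cite[\S2]{Heuts}.
Spheres are good by Arone and Mahowald \cite{AM}, and the special unitary and symplectic groups are $\K(n)$-locally good \cite{BRsurvey}.
At height~$1$ and odd primes, Bousfield \cite{Bou99} computed $\Phi_1X$ from the K-theory of $X$ for a large class of H-spaces.
Kjaer \cite{Kjaer} showed that these spaces are good, and van Nigtevecht \cite{vN} explained this by a presentation of their K-theory cochains.
On the other hand, wedges of spheres and Moore spaces are not good, by Brantner and Heuts \cite{BH}.
One would like a criterion that covers all finite complexes, and an extension of Bousfield's computation to all of them.
There is some reason for hope: every homotopy group of a simply connected finite complex is computable \cite{Brown}, and a finite spectrum has trivial $v_n$-periodic homotopy exactly when its Morava K-theory $\K(n)$ vanishes.

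In this article we prove that no effective criterion and no effective computation exist, at any prime and any positive height.
Our first result (Theorem~\ref{thm:A}) produces a family of finite complexes with trivial cochains whose periodic homotopy is governed by a finitely presented Lie algebra.
Our second result (Theorem~\ref{thm:B}) deduces that the questions above are undecidable.

\subsection{Complexes from presentations of Lie algebras}

A presentation of a graded Lie algebra gives rise to a space: take a wedge of spheres for the generators, and attach a cell along a sum of Whitehead products for each relation.
The relations have to be homogeneous for this to make sense.
If we replace the spheres by a complex with a $v_n$-self-map $v$, then this restriction disappears, because powers of $v$ can make up for differences in degree.
In particular, we can impose relations that express each generator as a sum of brackets.
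One suspension kills the brackets, so such a relation looks stably like the map $v$, and its effect on $\K(n)$-homology is to cancel a generator.

Let $a=(a_i^{jk})$, for $1\leq i\leq r$ and $1\leq j<k\leq r$, be an array of elements of $\F_p$.
Write $\fl_a$ for the Lie algebra over $\F_p$ with generators $x_1,\dotsc,x_r$ and relations
\begin{equation}\label{eq:la}
 x_i+\sum_{j<k}a_i^{jk}\,[x_j,x_k]=0\qquad(i=1,\dotsc,r).
\end{equation}
In \S\ref{ssec:coefficients} we fix a finite ring spectrum $R$ of type $n$, an integer $d$, and a finite suspension $W$ of type $n+1$.
These depend only on $p$ and $n$.
We write $P_W$ for nullification with respect to $W$.

\begin{theoremLetter}\label{thm:A}
Let $p$ be a prime and $n\geq1$.
There is an algorithm that assigns to every array $a$ a simply connected finite complex $X_a$ of dimension $2d+2$, with the following properties.
\begin{enumerate}[label={\upshape(\alph*)}]
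\item The suspension $\Sigma X_a$ is a wedge of $r$ copies of $\Sigma W$. In particular, $X_a$ is $\T(n)$-acyclic and $\K(n)$-acyclic.
\item If $\fl_a=0$, then $P_WX_a$ is contractible and $\Phi_nX_a\simeq0$.
\item The group $\fl_a$ is a subquotient of both $\pi_{d+1}(R\otimes\Phi_nX_a)$ and $\pi_{d+1}(R\otimes L_{\K(n)}\Phi_nX_a)$.
\end{enumerate}
In particular, $\Phi_nX_a\simeq0$ if and only if $\fl_a=0$.
\end{theoremLetter}

\begin{example}\label{ex:height1}
Take $n=1$ and $p\geq5$.
We may then take $R=\Sph/p$ and $d=2p-2$.
Write $P^k(p)$ for the mod~$p$ Moore space with top cell in dimension $k$.
The complex $X_a$ is the cofibre of the map
\[
 \bigvee_{i=1}^rP^{4p-3}(p)\longrightarrow\bigvee_{i=1}^rP^{2p-1}(p)
 \qquad\text{with components}\qquad
 \iota_i\circ v_1+\sum_{j<k}a_i^{jk}\,[\iota_j,\iota_k],
\]
where $v_1$ is the Adams map and the brackets are mod~$p$ Whitehead products.
For instance, the usual three relations of $\mathfrak{sl}_2(\F_p)$ can be put in the form \eqref{eq:la}.
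They give a complex with twelve cells besides the basepoint, which has trivial mod~$p$ K-theory and whose mod~$p$ $v_1$-periodic homotopy contains $\mathfrak{sl}_2(\F_p)$.
\end{example}

\begin{remark}
The closest precursor of this construction is due to Langsetmo and Stanley \cite{LS}.
They perturb the Adams map to obtain a K-theory equivalence that is not a $v_1$-periodic equivalence, and our attaching maps are a many-variable version of this idea.
For the general relation between periodic homotopy and homology equivalences, see Barkan, Heuts and Shi \cite{BHS}.
Encoding algebraic problems in Whitehead products goes back to Anick's undecidability results for loop space homology \cite{Anick}, and is also the method of \cite{CKMVW} for the extension problem.
Our main guide was the theorem of Heuts \cite{Heuts} that $v_n$-periodic spaces are Lie algebras in $\T(n)$-local spectra, although the proofs do not use it.
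\end{remark}

\subsection{Comparing cochains with periodic homotopy is undecidable}

In Appendix~\ref{app} we show that there is no algorithm to decide whether $\fl_a=0$.
Together with Theorem~\ref{thm:A}, this gives our main result.
Recall that $X$ is called \emph{$\K(n)$-durable} if its unstable localisation $X\to L_{\K(n)}X$ is a $v_n$-periodic equivalence.

\begin{theoremLetter}\label{thm:B}
Let $p$ be a prime and $n\geq1$.
For none of the following properties is there an algorithm that decides whether a given simply connected finite simplicial complex $X$ has it.
\begin{enumerate}[label={\upshape(\roman*)}]
\item The Goodwillie tower of $\Phi_n$ converges at $X$.
\item The Goodwillie tower of $L_{\K(n)}\Phi_n$ converges at $X$.
\item The comparison map $c_X$ is an equivalence.
\item The $v_n$-periodic homotopy groups of $X$ vanish.
\item Each of the $v_n$-periodic homotopy groups $\pi_i(R\otimes\Phi_nX)$ is finite.
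\item The space $X$ is $\K(n)$-durable.
\item The space $P_WX$ is contractible.
\end{enumerate}
This remains true if $X$ is promised to be $\K(n)$-acyclic and of dimension $2d+2$.
For $n=1$ and $p\geq5$, this dimension can be taken to be $4p-2$.
\end{theoremLetter}

Item (vii) concerns a different classification problem.
Bousfield \cite[Thm.~9.15]{Bou94} showed that the nullity class of a finite $p$-torsion suspension is determined by its type and its connectivity.
By (vii), there is no effective extension of this unstable thick subcategory theorem to finite complexes that are not suspensions.

Acyclicity plays no essential role in the statement: the same phenomenon occurs with the cochains of any good space.

\begin{corollaryLetter}\label{cor:C}
Let $Z$ be a simply connected finite complex for which $c_Z$ is an equivalence, such as a sphere.
All the complexes $Z\times X_a$ have the same $\K(n)$-local cochains as $Z$, and no algorithm decides for which $a$ their comparison map is an equivalence.
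If $Z$ is $\K(n)$-durable, then no algorithm decides for which $a$ the product is $\K(n)$-durable.
\end{corollaryLetter}

For $n=1$, $p$ odd and $Z$ a simply connected compact Lie group, these products satisfy every hypothesis of \cite[Thm.~B]{vN} except possibly durability.
That hypothesis can therefore not be replaced by an equivalent one that is checkable.

Undecidability is also visible inside the homotopy groups of a single space.
In \S\ref{ssec:lie} we define finite groups $L_k(X)$, the homotopy groups of $X$ in degree $kd+1$ with coefficients in $R$, with operators $v\colon L_k(X)\to L_{k+1}(X)$.

\begin{theoremLetter}\label{thm:D}
Let $p$ be a prime and $n\geq1$.
There is a simply connected finite complex $X$ for which it is undecidable whether a given element of $\bigcup_kL_k(X)$ is killed by a power of $v$.
If $\tau(k)$ denotes the least integer such that $v^{\tau(k)}$ kills all $v$-power torsion in $L_k(X)$, then $\tau$ is not bounded above by any computable function.
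\end{theoremLetter}

\begin{remark}
The complexes $X_a$ have torsion in their homology, and their dimension grows with $p$.
Our results do not exclude an effective criterion for complexes with torsion-free homology, or for complexes whose dimension is small compared to $p$.
\end{remark}

\subsection{Conventions and notation}

The prime $p$ and the height $n\geq1$ are fixed throughout, and we abbreviate $\Phi_n$ to $\Phi$.
The prime $2$ is allowed.
Algorithms may contain a finite amount of data depending on $p$ and $n$.

Spaces are pointed, and cofibres are homotopy cofibres.
We write $\otimes$ for the smash product of spectra and $DR$ for the Spanier--Whitehead dual of $R$.
The spectrum $\T(n)$ is the telescope of a $v_n$-self-map of a finite spectrum of type $n$.

A \emph{quasi-Lie ring} is an abelian group with a bi-additive bracket that satisfies $[x,y]=-[y,x]$ and the Jacobi identity.
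In such a ring we have $\ad[x,y]=\ad x\ad y-\ad y\ad x$.
In particular every element $[x,x]$ is central, although it need not be zero.
The bracket of a \emph{Lie algebra} is always required to be alternating.

\section{Periodic preliminaries}

In \S\ref{ssec:BK} we collect the facts about $\Phi$ that we need.
In \S\ref{ssec:coefficients} we choose multiplicative coefficients for homotopy groups, and in \S\ref{ssec:lie} we use these to make the $v_n$-periodic homotopy of a space into a quasi-Lie ring.
In \S\ref{ssec:units} we compute this ring for the classifying space of the units of a ring spectrum.

\subsection{The Bousfield--Kuhn functor}\label{ssec:BK}

\begin{recall}[\cite{Kuhn}, Thm.~1.1]\label{rec:BK}
The functor $\Phi$ takes pointed spaces to $\T(n)$-local spectra.
It preserves finite limits, depends only on highly connected covers, and satisfies $\Phi\Omega^\infty\simeq L_{\T(n)}$.
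If $V$ is a finite complex of type $n$ with a $v_n$-self-map $v\colon\Sigma^dV\to V$, then there is a natural isomorphism
\[
 [\Sigma^\infty V,\Phi Z]\cong\colim\bigl([V,Z]\xrightarrow{v^*}[\Sigma^dV,Z]\xrightarrow{v^*}\dotsb\bigr).
\]
\end{recall}

\begin{recall}[\cite{BR}, \cite{BRsurvey}]\label{rec:tower}
The Goodwillie tower of $\Phi$ is obtained by applying $\Phi$ to the tower of the identity functor.
Its $j$-th layer at $Z$ is
\[
 L_{\T(n)}\bigl(\partial_j\mathrm{id}\otimes(\Sigma^\infty Z)^{\otimes j}\bigr)_{h\Sigma_j},
\]
and the tower of $L_{\K(n)}\Phi$ is its $\K(n)$-localisation.
The comparison map $c_Z$ is natural in $Z$.
Hence a $\T(n)$-equivalence of spaces induces an equivalence on both towers, and also on the target of the comparison map.
All of these vanish on a point.
\end{recall}

Let $W$ be a pointed space.
A space $Z$ is \emph{$W$-acyclic} if its nullification $P_WZ$ is contractible.
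The $W$-acyclic spaces include $W$ and are closed under wedges and suspensions.
If $Z'\to Z\to Z''$ is a cofibre sequence and $Z'$ is $W$-acyclic, then $P_WZ\to P_WZ''$ is an equivalence.

\begin{theorem}[Bousfield \cite{Bou94}, {\cite[\S4.6]{Bou01}}; see {\cite[\S3.1]{Heuts}}]\label{thm:bousfield}
Let $W$ be a finite $p$-local suspension of type $n+1$, and let $Z$ be a simply connected $p$-local space.
Then $Z\to P_WZ$ induces an equivalence on $\Phi$.
\end{theorem}

\subsection{Coefficients}\label{ssec:coefficients}

By Burklund \cite{Burklund}, there is a generalised Moore spectrum $R$ of type $n$ that admits an $\E_2$-ring structure.
We fix one, and use only that it is a homotopy associative and homotopy commutative ring spectrum.
It is a finite $p$-torsion spectrum, with cells in dimensions $0$ through $e$, say.

\begin{lemma}\label{lem:coefficients}
There are an even integer $d>0$, an element $v\in\pi_dR$, and a $2$-connected suspension $V_1$ of dimension $d$ with $\Sigma^\infty V_1\simeq\Sigma^dDR$, such that the following hold for $V_k:=\Sigma^{(k-1)d}V_1$.
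\begin{enumerate}[label={\upshape(\alph*)}]
\item Multiplication by $v$ is an isomorphism on $\K(n)_*R$, and is zero on $\K(m)_*R$ for $m\neq n$.
\item The dual of multiplication by $v$ desuspends to a map $V_2\to V_1$. We write $v\colon V_{k+1}\to V_k$ for its suspensions.
\item The dual of the product of $R$ desuspends to maps $\delta\colon V_{k+l}\to V_k\wedge V_l$. Up to homotopy these are cocommutative and coassociative, and satisfy $\delta\circ v\simeq(v\wedge1)\circ\delta$.
\item The identity of $V_1$ has order a power of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the periodicity theorem \cite[Thm.~9]{HS}, there is a map $\Sigma^{d_0}R\to R$ that induces multiplication by a positive power of $v_n$ on $\K(n)_*R$ and induces zero on the other Morava K-theories.
Let $v_0\in\pi_{d_0}R$ be its composite with the unit.
The Hurewicz image of $v_0$ is that power of $v_n$ in $\K(n)_*R$, and is zero in the other cases.
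So every power of $v_0$ satisfies (a).

Put $v=v_0^s$ and $d=sd_0$ with $s$ large.
By the Freudenthal theorem, $\Sigma^dDR$ is the suspension spectrum of a suspension $V_1$ with cells in dimensions $d-e$ through $d$, and the dual of multiplication by $v_0$ desuspends to a map $\Sigma^{d_0}V_1\to V_1$.
Composing $s$ suspensions of this map gives (b).

The maps and identities in (c) and (d) exist stably, since $R$ is a commutative and associative $p$-torsion ring spectrum; no signs occur because $d$ is even.
They lie in the stable range once $d\geq4e+2$.
The tightest case is the last identity of (c), where the source has dimension $(k+l+1)d$ and the target is $((k+l)d-2e-1)$-connected.
\end{proof}

\begin{notation}\label{not:W}
We fix data as in Lemma~\ref{lem:coefficients}, and write $W$ for the cofibre of $\Sigma v\colon\Sigma V_2\to\Sigma V_1$.
This is a finite $p$-torsion suspension of type $n+1$, by part (a) of the lemma.
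\end{notation}

\begin{example}\label{ex:moore}
If $n=1$ and $p\geq5$, then $R=\Sph/p$ is homotopy associative and commutative, and $e=1$.
We can take $d=2p-2$, $v=v_1$ and $V_1=P^{2p-2}(p)$.
Indeed $d\geq4e+2$, and the Adams map desuspends to $V_1$ by Cohen and Neisendorfer \cite{CN}.
\end{example}

\subsection{The periodic homotopy Lie ring}\label{ssec:lie}

\begin{definition}
For a space $Z$ and $k\geq1$, put
\[
 L_k(Z):=[V_k,\Omega Z]=[\Sigma V_k,Z]
 \qquad\text{and}\qquad
 L(Z):=\colim\bigl(L_1(Z)\xrightarrow{v}L_2(Z)\xrightarrow{v}\dotsb\bigr),
\]
where $v$ acts by precomposition.
For $x\in L_k(Z)$ and $y\in L_l(Z)$, define $[x,y]\in L_{k+l}(Z)$ to be the composite
\[
 V_{k+l}\xrightarrow{\ \delta\ }V_k\wedge V_l\xrightarrow{\langle x,y\rangle}\Omega Z,
\]
where $\langle x,y\rangle$ is the Samelson product, induced by the commutator in $\Omega Z$.
\end{definition}

By Recollection~\ref{rec:BK}, there is a natural isomorphism
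\begin{equation}\label{eq:LPhi}
 L(Z)\cong\pi_{d+1}(R\otimes\Phi Z).
\end{equation}

\begin{proposition}\label{prop:lie}
The bracket makes $L(Z)$ into a quasi-Lie ring, naturally in $Z$.
This ring is annihilated by a power of $p$.
\end{proposition}

\begin{proof}
The Samelson product of maps out of suspensions is bi-additive, and it satisfies antisymmetry and the Jacobi identity up to the permutations of the smash factors; see \cite[Ch.~6]{Neisendorfer}.
Precomposition with $\delta$ is additive, and it absorbs these permutations because $\delta$ is cocommutative and coassociative.
The identity $\delta\circ v\simeq(v\wedge1)\circ\delta$ gives $[vx,y]=v[x,y]$, and antisymmetry gives the same in the second variable.
So the bracket passes to the colimit.
The last claim follows from Lemma~\ref{lem:coefficients}\,(d).
\end{proof}

\subsection{Units of ring spectra}\label{ssec:units}

The spectrum $\K(n)$ admits an $\E_1$-ring structure \cite{Robinson,Angeltveit}; we fix one.
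Let $U$ be a vector space over $\F_p$.
Let $\cE$ be the endomorphism $\E_1$-ring of the free right $\K(n)$-module on a basis of $U$.
Then $\pi_0\cE=\End(U)$.
The underlying spectrum of $\cE$ is a product of $\K(n)$-modules, so it is a $\K(n)$-module and hence a wedge of shifts of $\K(n)$.

\begin{proposition}\label{prop:units}
Let $Y=B\GL_1\cE$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item There are isomorphisms $L_k(Y)\cong\pi_{kd}(R\otimes\cE)$. Under these, the bracket is the commutator in the ring $\pi_*(R\otimes\cE)$, and $v$ acts by multiplication by $v\otimes1$.
\item Sending $\phi$ to the class of $v\otimes\phi\in L_1(Y)$ defines an injective map of quasi-Lie rings $\End(U)\to L(Y)$.
\item The spectrum $\Phi Y$ is $\K(n)$-local.
\end{enumerate}
\end{proposition}

\begin{proof}
For a connected finite complex $Z$, the group $[Z,\GL_1\cE]$ is the multiplicative subgroup $1+\widetilde{\cE}^0(Z)$ of the ring $\cE^0(Z)$.
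If $Z$ is a suspension, then its reduced diagonal is null, so this group is the additive group $\widetilde{\cE}^0(Z)$.
For $Z=V_k$ this is $\pi_{kd}(R\otimes\cE)$, and $v$ acts as stated.

Let $x\in\widetilde{\cE}^0(V_k)$ and $y\in\widetilde{\cE}^0(V_l)$, and pull both back to $V_k\times V_l$.
Any monomial in which $x$ or $y$ occurs twice factors through a reduced diagonal and so vanishes.
Therefore
\[
 (1+x)(1+y)(1+x)^{-1}(1+y)^{-1}=1+xy-yx.
\]
The group $\widetilde{\cE}^0(V_k\wedge V_l)$ injects into $\cE^0(V_k\times V_l)$, so this formula computes the Samelson product.
Since $\delta$ is dual to the commutative product of $R$, pulling back along $\delta$ gives the commutator in $\pi_*(R\otimes\cE)$.
This proves (a).

The map in (b) preserves brackets because $[v\otimes\phi,v\otimes\psi]=v^2\otimes[\phi,\psi]$.
The ring $\K(n)_*R$ is nonzero and $v$ acts invertibly on it, so $v^k\otimes1\colon\Sigma^{kd}\K(n)\to R\otimes\K(n)$ is injective on homotopy groups.
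The same then holds with $\cE$ in place of $\K(n)$, which proves injectivity.

Finally, the identity component of $\Omega Y$ is equivalent as a space to that of $\Omega^\infty\cE$.
Hence $\Sigma^{-1}\Phi Y\simeq L_{\T(n)}\cE\simeq\cE$, which proves (c).
\end{proof}

\section{Construction of the complexes}

In this section we prove Theorem~\ref{thm:A}.
We begin with a construction that applies to any finite presentation.

\begin{definition}
A \emph{presentation} $P$ consists of generators $x_1,\dotsc,x_r$ and a finite set of \emph{relations}, each of which is a formal integral linear combination of iterated brackets of the generators.
We write $\fl_P$ for the Lie algebra over $\F_p$ that it presents.
\end{definition}

\begin{construction}\label{constr:X}
Let $B=\bigvee_{i=1}^r\Sigma V_1$, and let $\iota_i\in L_1(B)$ be the inclusion of the $i$-th summand.
Write a relation as $\rho=\rho_1+\dotsb+\rho_\ell$, where $\rho_j$ collects the brackets of length $j$.
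Put
\[
 \widetilde\rho:=\sum_{j=1}^{\ell}v^{\ell-j}\rho_j(\iota_1,\dotsc,\iota_r)\ \in\ L_\ell(B)=[\Sigma V_\ell,B].
\]
Let $A$ be the wedge of the sources of the maps $\widetilde\rho$, and let $f\colon A\to B$ be the resulting map.
We define $X_P$ by the cofibre sequence
\[
 A\xrightarrow{\ f\ }B\xrightarrow{\ \kappa\ }X_P\xrightarrow{\ q\ }\Sigma A .
\]
It is a $2$-connected finite $p$-torsion complex.
We write $\xi_i\in L(X_P)$ for the class of $\kappa\circ\iota_i$, and $L'\subseteq L(X_P)$ for the subring generated by the $\xi_i$.
\end{construction}

\begin{proposition}\label{prop:detect}
The elements $\xi_i$ satisfy the relations of $P$ in $L(X_P)$.
There is a surjection of quasi-Lie rings $L'\to\fl_P$ sending $\xi_i$ to $x_i$, and it factors through the image of $L'$ in $\pi_{d+1}(R\otimes L_{\K(n)}\Phi X_P)$.
\end{proposition}

\begin{proof}
The class of $\kappa\circ\widetilde\rho$ in $L(X_P)$ is $\rho(\xi_1,\dotsc,\xi_r)$, and $\kappa\circ\widetilde\rho$ is null.
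This proves the first claim.

Let $U$ be the enveloping algebra of $\fl_P$.
By the Poincar\'e--Birkhoff--Witt theorem, left multiplication is an injection $\fl_P\to\End(U)$; let $\phi_i$ be the image of $x_i$.
Let $Y$ be the space of Proposition~\ref{prop:units}, and let $g\colon B\to Y$ be the map with $g_*\iota_i=v\otimes\phi_i$.
By part (a) of that proposition,
\[
 g_*\widetilde\rho=v^\ell\otimes\rho(\phi_1,\dotsc,\phi_r)=0
\]
for every relation $\rho$.
Thus $g\circ f$ is null, and $g$ extends to a map $X_P\to Y$.
By part (b), the induced map $L(X_P)\to L(Y)$ carries $L'$ onto a copy of $\fl_P$ and sends $\xi_i$ to $x_i$.
By part (c), the map $\Phi X_P\to\Phi Y$ factors through $L_{\K(n)}\Phi X_P$, and \eqref{eq:LPhi} gives the last claim.
\end{proof}

\begin{center}
\textit{In the rest of this section, we follow Notation~{\upshape\ref{not:Xa}}.}
\end{center}

\begin{notation}\label{not:Xa}
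Fix an array $a$, and represent its entries by integers between $0$ and $p-1$.
Let $P$ be the presentation \eqref{eq:la}, where we take $\ell=2$ for every relation, and put $X_a:=X_P$.
Then $A=\bigvee_{i=1}^r\Sigma V_2=\Sigma^dB$, so $X_a$ has dimension $2d+2$.
Let $\lambda\colon A\to B$ be the wedge of $r$ copies of $\Sigma v$.
Its cofibre $C_\lambda$ is a wedge of $r$ copies of $W$.
\end{notation}

\begin{lemma}\label{lem:suspension}
The map $\Sigma f$ is homotopic to $\Sigma\lambda$, and $P_W(\Sigma f)$ is an equivalence.
\end{lemma}

\begin{proof}
On the $i$-th summand of $A$, the difference of $f$ and $\lambda$ is a sum of brackets in $L_2(B)$.
These brackets vanish in $L_2(\Omega\Sigma B)$, because $\Omega^2\Sigma B$ is homotopy commutative.
This proves the first claim.
The second follows from the cofibre sequence $C_\lambda\to\Sigma A\to\Sigma B$, since $C_\lambda$ is $W$-acyclic.
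\end{proof}

The vanishing result has two steps.
We first show that the generators die in periodic homotopy, and then that this forces everything else to die.

\begin{lemma}\label{lem:generators}
If $\fl_a=0$, then $\xi_i=0$ for all $i$.
\end{lemma}

\begin{proof}
Let $I\subseteq L'$ be the subgroup generated by the elements $[y,y]$ with $y\in L'$.
It is central.
The quotient $L'/(I+pL')$ is a Lie algebra over $\F_p$, generated by elements that satisfy \eqref{eq:la}.
It is therefore a quotient of $\fl_a=0$, so $L'=I+pL'$.
The relations \eqref{eq:la} also show that $L'=[L',L']$.
Hence
\[
 L'=[I+pL',L']\subseteq pL'.
\]
As $L'$ is annihilated by a power of $p$, it is zero.
\end{proof}

\begin{proposition}\label{prop:vanish}
If $\xi_i=0$ for all $i$, then $P_WX_a$ is contractible.
\end{proposition}

\begin{proof}
Write $\lambda^N\colon\Sigma^{Nd}B\to B$ for the $N$-fold iterate of $\lambda$.
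By assumption, $\kappa\circ\lambda^N$ is null for some $N\geq1$.
Let $B'$ be the cofibre of $\lambda^N$ and let $X'$ be the cofibre of $\kappa\circ\lambda^N$.
Since the latter map is null, the inclusion $X_a\to X'$ has a retraction.

We can also obtain $X'$ from $B'$ by attaching a cone on $A$.
This gives a cofibre sequence
\[
 B'\longrightarrow X'\longrightarrow\Sigma A,
\]
in which the second map restricts to $q$ on $X_a$.
The space $B'$ has a finite filtration with quotients $\Sigma^{jd}C_\lambda$ for $0\leq j<N$, so it is $W$-acyclic.
Thus $P_WX'\to P_W\Sigma A$ is an equivalence, and consequently $P_W(q)$ has a left homotopy inverse.

On the other hand, $\Sigma f\circ q$ is null, and $P_W(\Sigma f)$ is an equivalence by Lemma~\ref{lem:suspension}.
So $P_W(q)$ is null.
It follows that the identity of $P_WX_a$ is null.
\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:A}}]
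Part (a) follows from Lemma~\ref{lem:suspension} and Notation~\ref{not:W}.
Part (b) follows from Lemma~\ref{lem:generators}, Proposition~\ref{prop:vanish} and Theorem~\ref{thm:bousfield}.
Part (c) follows from Proposition~\ref{prop:detect} and \eqref{eq:LPhi}.

It remains to see that the construction is effective.
Fix triangulations of $\Sigma V_1$ and $\Sigma V_2$.
Fix also representatives, simplicial on some subdivision, of the map $\Sigma v\colon\Sigma V_2\to\Sigma V_1$, of the bracket $[\iota_1,\iota_2]\colon\Sigma V_2\to\Sigma V_1\vee\Sigma V_1$, and of the pinch map of $\Sigma V_2$.
This is a finite amount of data, independent of $a$.
The map $f$ is a composite of wedges of these maps with inclusions and fold maps, in a pattern read off from $a$.
After subdividing its source we can therefore write $f$ down as a simplicial map, and form its simplicial mapping cone.
\end{proof}

In the situation of Example~\ref{ex:moore}, the ring $L(X_a)$ is a Lie algebra over $\F_p$.
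The subalgebra $L'$ is then a quotient of $\fl_a$, and the surjection $L'\to\fl_a$ is an isomorphism.
This justifies the last claim of Example~\ref{ex:height1}.

\section{Evaluation of the comparison map}

In this section we deduce the undecidability statements.
By Markov \cite{Markov} and Post \cite{Post}, there is a finitely presented monoid
\[
 \Gamma=\langle\,\gamma_1,\dotsc,\gamma_s\mid u_1=u_1',\ \dotsc,\ u_l=u_l'\,\rangle
\]
for which no algorithm decides whether two words $w,w'$ in the generators are equal in $\Gamma$.
We fix such a monoid; it is necessarily infinite.
Theorem~\ref{thm:algebra} of the appendix computes from $(w,w')$ an array $a(w,w')$ whose Lie algebra is zero if $w=w'$ in $\Gamma$, and is infinite otherwise.

\subsection{Convergence and vanishing}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:B}}]
Given $(w,w')$, compute $a=a(w,w')$ and $X=X_a$.
By Theorem~\ref{thm:A}\,(a), the map $X\to*$ is a $\T(n)$-equivalence and a $\K(n)$-equivalence.
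By Recollection~\ref{rec:tower}, both Goodwillie towers and the target of $c_X$ are zero.
The space $L_{\K(n)}X$ is contractible as well.
Hence (i), (iv) and (vi) each say that $\Phi X\simeq0$, while (ii) and (iii) each say that $L_{\K(n)}\Phi X\simeq0$.

If $w=w'$ in $\Gamma$, then $\fl_a=0$, and all seven properties hold by Theorem~\ref{thm:A}\,(b).
If $w\neq w'$ in $\Gamma$, then $\fl_a$ is infinite.
By Theorem~\ref{thm:A}\,(c), the groups $\pi_{d+1}(R\otimes\Phi X)$ and $\pi_{d+1}(R\otimes L_{\K(n)}\Phi X)$ are then infinite.
So (i)--(vi) all fail, and (vii) fails by Theorem~\ref{thm:bousfield}.
An algorithm for any one of the properties would thus solve the word problem of $\Gamma$.
The statement about height~$1$ follows from Example~\ref{ex:moore}.
\end{proof}

\begin{proof}[Proof of Corollary~{\upshape\ref{cor:C}}]
Stably, $Z\times X_a$ splits as $Z\vee X_a\vee(Z\wedge X_a)$.
The projection to $Z$ is therefore a $\T(n)$-equivalence and a $\K(n)$-equivalence, and it induces an equivalence on $\K(n)$-local cochains.
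By naturality, the comparison map of $Z\times X_a$ is identified with the projection
\[
 L_{\K(n)}\Phi Z\oplus L_{\K(n)}\Phi X_a\longrightarrow L_{\K(n)}\Phi Z
\]
followed by the equivalence $c_Z$.
By Theorem~\ref{thm:A}, it is an equivalence if and only if $\fl_a=0$.
Likewise $L_{\K(n)}(Z\times X_a)\simeq L_{\K(n)}Z$, so if $Z$ is durable, then the product is durable if and only if $\fl_a=0$.
This condition is undecidable by Theorem~\ref{thm:algebra}.
\end{proof}

\begin{remark}
The arrays with $\fl_a=0$ are recursively enumerable, by searching for a derivation of the equations $x_i=0$.
The remaining arrays are therefore not recursively enumerable.
So for every sound, recursively axiomatised foundation of mathematics, there is an array $a$ such that $X_a$ is not $\Phi_n$-good, but this cannot be proved in that foundation.
\end{remark}

\subsection{Torsion in a single complex}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:D}}]
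Let $P$ have generators $x_1,\dotsc,x_s,y_1,\dotsc,y_s,m$ and relations
\[
 [x_i,y_j],\qquad[x_i,m]-[y_i,m],\qquad u_j(\ad x)\,m-u_j'(\ad x)\,m .
\]
Here $u(\ad x)$ is the composite of the operators $\ad x_i$ spelled by the word $u$.
Put $X=X_P$.
For words $w,w'$, apply the formula of Construction~\ref{constr:X} to $\rho=w(\ad x)\,m-w'(\ad x)\,m$, and put $z(w,w')=\kappa\circ\widetilde\rho\in L_\ell(X)$.
A simplicial representative of this element can be computed from $(w,w')$.
Indeed, it is assembled from suspensions of the fixed maps $v$ and $\delta$ by means of sums, inverses and Whitehead products, all of which are given by explicit formulas.

The element $z(w,w')$ is killed by a power of $v$ if and only if its class in $L(X)$ is zero.
If $w=w'$ in $\Gamma$, then this class is zero, by the first part of Proposition~\ref{prop:detect} and Lemma~\ref{lem:bimodule}.
If $w\neq w'$ in $\Gamma$, then $\rho$ is nonzero in $\fl_P$ by Example~\ref{ex:regular}, so the class is nonzero by the second part of Proposition~\ref{prop:detect}.
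This proves the first claim.

The groups $L_k(X)$ are finite, so $\tau$ is well defined.
Suppose that $\tau\leq\tau'$ with $\tau'$ computable.
Then $w=w'$ in $\Gamma$ if and only if $v^{\tau'(\ell)}z(w,w')=0$.
But it is decidable whether a given pointed map from a finite complex to a simply connected finite complex is nullhomotopic \cite{FV}.
This would solve the word problem of $\Gamma$.
\end{proof}

\appendix
\section{Acyclic presentations of Lie algebras}\label{app}

The goal of this appendix is the following result, in which $\Gamma$ is the monoid fixed in \S4.

\begin{theorem}\label{thm:algebra}
There is an algorithm that assigns to two words $w,w'$ in the generators of $\Gamma$ an array $a$ over $\F_p$, such that $\fl_a=0$ if $w=w'$ in $\Gamma$, and $\fl_a$ is infinite otherwise.
\end{theorem}

Unsolvable problems for finitely presented Lie algebras go back to Bokut' \cite{Bokut}.
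The additional difficulty here is that \eqref{eq:la} allows only one relation for each generator.
We get around this by spending all relations but one on making the generators eigenvectors of a single element.
The remaining relation then splits into as many relations as it has eigencomponents.

In \S\ref{ssec:word} we encode the word problem in a Lie algebra whose relations have distinct weights.
In \S\ref{ssec:balance} we merge these relations, and in \S\ref{ssec:normal} we bring the result into the form \eqref{eq:la}.

\begin{definition}
A presentation of a Lie algebra over a field is \emph{acyclic} if it has finitely many generators $g_i$ and its relations are $g_i=\omega_i$, one for each $i$, where $\omega_i$ is a linear combination of brackets of length at least~$2$.
\end{definition}

\subsection{The word problem}\label{ssec:word}

The following is a linear form of a construction of Mihailova \cite{Mihailova}.
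For operators $X_1,\dotsc,X_s$ and a word $w=\gamma_{i_1}\dotsm\gamma_{i_k}$, write $w(X)=X_{i_1}\dotsm X_{i_k}$.

\begin{lemma}\label{lem:bimodule}
Let $X_1,\dotsc,X_s,Y_1,\dotsc,Y_s$ be endomorphisms of an abelian group $M$, and let $m\in M$.
Suppose that, for all $i$ and $j$,
\[
 X_iY_j=Y_jX_i,\qquad X_im=Y_im,\qquad u_j(X)m=u_j'(X)m.
\]
Then $w(X)m$ depends only on the image of $w$ in $\Gamma$.
\end{lemma}

\begin{proof}
The first two conditions give $b(X)m=\bar b(Y)m$ for every word $b$, where $\bar b$ is the reverse of $b$.
For words $b$ and $c$, we get $(c\,u_j\,b)(X)m=c(X)\,\bar b(Y)\,u_j(X)m$.
This does not change when $u_j$ is replaced by $u_j'$.
\end{proof}

\begin{example}\label{ex:regular}
Let $\F$ be a field, and let $\mathfrak g$ be the semidirect product of $\End(\F[\Gamma])$ with the abelian ideal $\F[\Gamma]$.
Let $x_i$ and $y_i$ be left and right multiplication by $\gamma_i$, and let $m=1\in\F[\Gamma]$.
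Then $[x_i,y_j]=0$ and $[x_i,m]=[y_i,m]$, and $w(\ad x)\,m$ is the basis element $w$ of $\F[\Gamma]$.
\end{example}

A \emph{weighting} of a free Lie algebra over $\F$ assigns an element of $\F$ to each generator.
It defines a grading by the additive group of $\F$.

\begin{proposition}\label{prop:separated}
There are a finite field $\F$ of characteristic $p$ and an infinite-dimensional finitely presented Lie algebra $\fa$ over $\F$, with a weighting of its generators, such that the following hold.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The generators have nonzero weights. The relations are homogeneous, and their weights are nonzero and pairwise distinct.
\item From two words $w,w'$ one can compute a homogeneous Lie polynomial $\epsilon$ of nonzero weight, such that $\epsilon=0$ in $\fa$ if and only if $w=w'$ in $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h\geq8s$ be a large integer, let $\F=\F_{p^h}$, and let $\sigma_1,\dotsc,\sigma_h$ be a basis of $\F$ over $\F_p$.
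For $\nu\in\N^h$, put $|\nu|=\sum_j\nu_j\sigma_j$.
Let $\alpha_1,\dotsc,\alpha_s,\beta_1,\dotsc,\beta_s\in\N^h$ be the indicator vectors of pairwise disjoint four-element subsets of $\{1,\dotsc,h\}$.
For a word $w=\gamma_{i_1}\dotsm\gamma_{i_k}$, put $\alpha(w)=\alpha_{i_1}+\dotsb+\alpha_{i_k}$.

The generators of $\fa$ are $x_i$, $y_i$ and $z_j$, of weights $|\alpha_i|$, $|\beta_i|$ and $\sigma_j$, together with an element $m$ whose weight we choose below.
Write $X_i$, $Y_i$, $Z_j$ for the adjoint operators of $x_i$, $y_i$, $z_j$, and put $Z^\nu=Z_1^{\nu_1}\dotsm Z_h^{\nu_h}$.
The relations are
\begin{gather}
 [x_i,y_j],\qquad[z_j,x_i],\qquad[z_j,y_i],\qquad[z_i,z_j]\quad(i<j),\label{r1}\\
 (Z_1\dotsm Z_h)^pm-m,\label{r2}\\
 Z^\nu\bigl(Z^{\beta_i}X_i-Z^{\alpha_i}Y_i\bigr)m,\label{r3}\\
 Z^\nu\bigl(Z^{\alpha(u_j')}u_j(X)-Z^{\alpha(u_j)}u_j'(X)\bigr)m,\label{r4}
\end{gather}
where $\nu$ is chosen separately for each relation in \eqref{r3} and \eqref{r4}.
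All of these are homogeneous; for \eqref{r2} this uses that $p=0$ in $\F$.

We check that the weights of the relations \eqref{r1} are nonzero and distinct.
In the basis $\sigma_j$, the weight of $[x_i,y_j]$ has eight nonzero coordinates, and that of $[z_i,z_j]$ has two.
In both cases the weight determines the relation.
The remaining weights are of the form $\sigma_j+|\theta|$, with $\theta$ one of the $\alpha_i$ or $\beta_i$, and have between three and five nonzero coordinates.
If $\sigma_j+|\theta|=\sigma_{j'}+|\theta'|$, then $|\theta|-|\theta'|$ has at most two nonzero coordinates, which forces $\theta=\theta'$ and $j=j'$.

The total number of relations is quadratic in $h$, so it is less than $p^h$ when $h$ is large.
We can thus give $m$, and hence \eqref{r2}, a nonzero weight that has not yet been used.
Since $|\nu|$ takes every value in $\F$, we can then choose the exponents $\nu$ one at a time so that (a) holds.

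For (b), put
\[
 \epsilon=Z^\nu\bigl(Z^{\alpha(w')}w(X)-Z^{\alpha(w)}w'(X)\bigr)m,
\]
with $\nu$ chosen to make the weight nonzero.
Let $M\subseteq\fa$ be the smallest subspace that contains $m$ and is stable under all $X_i$, $Y_i$ and $Z_j$.
By \eqref{r1}, each $Z_j$ commutes with all of these operators, and the $X_i$ commute with the $Y_j$.
By \eqref{r2}, the operator $(Z_1\dotsm Z_h)^p$ is therefore the identity on $M$, so each $Z_j$ is invertible on $M$.
By \eqref{r3} and \eqref{r4}, the operators $Z^{-\alpha_i}X_i$ and $Z^{-\beta_i}Y_i$ on $M$ satisfy the hypotheses of Lemma~\ref{lem:bimodule}.
Hence $\epsilon=0$ if $w=w'$ in $\Gamma$.

Conversely, there is a map from $\fa$ to the Lie algebra $\mathfrak g$ of Example~\ref{ex:regular} that sends each $z_j$ to the identity of $\F[\Gamma]$, and sends $x_i$, $y_i$, $m$ to the elements of the same name.
It sends $\epsilon$ to $w-w'$, which is nonzero if $w\neq w'$ in $\Gamma$.
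Its image contains $\F[\Gamma]$, so $\fa$ is infinite-dimensional.
\end{proof}

\subsection{Merging the relations}\label{ssec:balance}

The next step also converts the word problem into a triviality problem, in the spirit of Rabin \cite{Rabin}.

\begin{proposition}\label{prop:balance}
Let $\fa$ be a Lie algebra over a field $\F$, with generators $g_1,\dotsc,g_N$ of nonzero weights $\lambda_i$, and homogeneous relations $\rho_1,\dotsc,\rho_J$ of pairwise distinct nonzero weights $\mu_j$.
Let $\epsilon$ be a homogeneous Lie polynomial in the $g_i$ of weight $\mu\neq0$.
Let $\fb$ be the Lie algebra with generators $g_1,\dotsc,g_N,b,t$ and the acyclic presentation
\[
 g_i=\lambda_i^{-1}[t,g_i],\qquad b=-\mu^{-1}[t,b],\qquad t=[\epsilon,b]+[t,\rho_1+\dotsb+\rho_J].
\]
If $\epsilon=0$ in $\fa$, then $\fb=0$.
Otherwise $\fa$ embeds in $\fb$.
\end{proposition}

\begin{proof}
Give $b$ the weight $-\mu$.
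In $\fb$, the derivation $\ad t$ multiplies every homogeneous polynomial in the $g_i$ and $b$ by its weight.
Applying $\ad t$ to the last relation gives
\[
 0=\sum_j\mu_j^2\rho_j .
\]
The summands lie in distinct eigenspaces of $\ad t$, so every $\rho_j$ vanishes in $\fb$.
We obtain a map $\fa\to\fb$, and the last relation becomes $t=[\epsilon,b]$.
If $\epsilon=0$ in $\fa$, then $t=0$, and the other relations show that all generators of $\fb$ vanish.

Suppose that $\epsilon\neq0$ in $\fa$.
Let $U$ be the enveloping algebra of $\fa$, graded by weight, and let $T$ be the operator on $U$ that multiplies a homogeneous element by its weight.
Choose an ordered homogeneous basis of $\fa$ that begins with $\epsilon$.
By the Poincar\'e--Birkhoff--Witt theorem, $U=\bigoplus_{k\geq0}\epsilon^kU_0$ for a graded subspace $U_0$, and multiplication by $\epsilon$ is injective.
We can thus define a linear map $\beta\colon U\to U$ recursively by
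\[
 \beta|_{U_0}=0\qquad\text{and}\qquad\beta(\epsilon u)=\epsilon\,\beta(u)-Tu .
\]
By induction on $k$, the map $\beta$ lowers weights by $\mu$, so $[T,\beta]=-\mu\beta$.
By construction, the commutator of left multiplication by $\epsilon$ with $\beta$ is $T$.
Hence we get a representation of $\fb$ on $U$ in which the $g_i$ act by left multiplication, $b$ acts by $\beta$, and $t$ acts by $T$.
Its restriction to $\fa$ is faithful, so $\fa\to\fb$ is injective.
\end{proof}

\subsection{Passing to the prime field}\label{ssec:normal}

\begin{lemma}\label{lem:normal}
From an acyclic presentation of a Lie algebra $\fb$ over a finite field $\F$ of characteristic $p$, one can compute an array $a$ over $\F_p$ such that $\fb$ embeds in $\F\otimes_{\F_p}\fl_a$, and such that $\fl_a=0$ if $\fb=0$.
\end{lemma}

\begin{proof}
For each bracket that occurs as a proper part of a longer bracket in a relation, add a new generator, together with the relation that defines it as the bracket of two generators.
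After substituting these, we have an acyclic presentation of $\fb$ in which all brackets have length~$2$.

Let $\sigma_1,\dotsc,\sigma_h$ be a basis of $\F$ over $\F_p$.
Replace each generator $g_i$ by $\sum_j\sigma_j\otimes x_{ij}$, and expand each relation in this basis.
The result is a presentation of the form \eqref{eq:la} on the generators $x_{ij}$.
Its Lie algebra satisfies
\[
 \Hom_{\F_p}(\fl_a,\mathfrak h)\cong\Hom_{\F}(\fb,\F\otimes_{\F_p}\mathfrak h),
\]
naturally in the Lie algebra $\mathfrak h$ over $\F_p$.
If $\fb=0$, then the identity of $\fl_a$ is the zero map.
In general, $\F$ is a direct factor of the ring $\F\otimes_{\F_p}\F$, so there is an injection $\fb\to\F\otimes_{\F_p}\fb$ of Lie algebras over $\F$.
By the displayed adjunction it factors through $\F\otimes_{\F_p}\fl_a$.
\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:algebra}}]
Let $\fa$ be the Lie algebra of Proposition~\ref{prop:separated}.
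Given $(w,w')$, compute $\epsilon$, then the presentation of $\fb$ from Proposition~\ref{prop:balance}, and then the array $a$ of Lemma~\ref{lem:normal}.
If $w=w'$ in $\Gamma$, then $\epsilon=0$ in $\fa$, so $\fb=0$ and $\fl_a=0$.
Otherwise we have embeddings $\fa\to\fb\to\F\otimes_{\F_p}\fl_a$, so $\fl_a$ is infinite.
\end{proof}

\end{document}
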